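\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\hL}{\widehat L}
\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Boundary Values of the Generalized Berezin Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
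For an arbitrary bounded domain $\Omega$, we determine the boundary
points at which the generalized Berezin transform converges for every
quasi-free module over $A(\Omega)$, and the largest algebra of boundary
symbols that it always defines. Both answers are attained in rank one,
and both can extend beyond the \v Silov boundary.
\end{abstract}
\maketitle

An operator on a Hilbert space of holomorphic functions can be turned
into a function by testing it against the normalized reproducing
kernels. This is the transform of Berezin \cite{B}. It is not
multiplicative, but it often becomes so at the boundary. On the Hardy
and Bergman spaces of the disk, for instance, the transform of an
operator in the C*-algebra of the shift is continuous on the closed
disk, and its boundary values are the usual symbol.

Davidson and Douglas \cite{DD} found that much of this depends only on
the domain. Let $\cl R$ be a quasi-free Hilbert module of finite rank
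over $A=A(\Omega)$, and let $\mf T(\cl R)$ be the C*-algebra generated by
the module action. They proved that the generalized Berezin transform
(GBT) converges to a character of $\mf T(\cl R)$ at each peak point of
$A$. From this they obtained their main result \cite[Theorem~3.3]{DD}:
the GBT defines a $*$-homomorphism of $\mf T(\cl R)$ onto
$C(\partial A)$, where $\partial A$ is the \v Silov boundary. They left
open whether the GBT converges at the other points of $\partial A$
\cite[Remark~3.5]{DD}.

The other work on this question that we know of concerns the Bergman
space. Arazy and Engli\v s \cite{AE} proved boundary continuity on
smooth planar and strictly pseudoconvex domains. \v Cu\v ckovi\'c and
\c Sahuto\u glu \cite{CS} proved it on further classes of domains; see
also Tikaradze \cite{Tik}. It is also shown in \cite[Theorem~3]{CS} that
continuity fails on a smooth convex domain whose boundary contains an
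analytic disk and a dense set of strictly pseudoconvex points. The
\v Silov boundary is then the whole boundary, so the answer to the
question of Davidson and Douglas can be negative.

In this note we find the exact form of their theorem, for every bounded
domain and every rank. We single out, in purely function theoretic
terms, certain \emph{peaking sequences} in $\Omega$. Their limits form a
compact set $Z(\Omega)\supseteq\partial A$. For every module, the GBT
converges to a character along each peaking sequence and defines a
$*$-homomorphism onto $C(Z(\Omega))$. For one module of rank one, it
converges to a character along no other sequence
(Theorem~\ref{main}). The GBT has a limit at a boundary point for every
module if and only if the point is removable or all sequences tending to
it are peaking. When $\Omega$ is convex with respect to $A$, we also
describe all the possible sets of convergence (Theorem~\ref{spectrum}).

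For convex domains, and for planar domains with boundary of zero area,
the condition on sequences reduces to being a peak point. In general it
does not. We construct a domain in $\bb C^2$ for which the GBT of every
module is continuous on $\ol\Omega$ and multiplicative on
$\partial\Omega$, although $\partial A\ne\partial\Omega$
(Theorem~\ref{exotic}). Finally, under a hypothesis on bounded
approximation, we find a module for which the kernel of the symbol map
is exactly the commutator ideal. This last result is the only one of the
general theorems that needs a condition on $\Omega$.

The main tool is a patching theorem, which says that open convex
conditions on the GBT can be met at all points at once if they can be
met at each point separately. We also use several older ideas. The
estimate in Proposition~\ref{upper} is adapted from
\cite[Lemma~3.1]{DD}, and the duality in Proposition~\ref{lower} is of
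the kind used for Pick interpolation by Cole, Lewis and Wermer
\cite{CLW}. The example combines Stolzenberg's theorem on curves
\cite{St} with a push-out device from the theory of Fatou--Bieberbach
domains \cite{DE,Gl}. The last section follows the treatment of
dominating sequences by Brown, Shields and Zeller \cite{BSZ}.

\section{Definitions and Basic Properties}

Throughout, $\Omega$ is a bounded domain in $\bb C^n$, the coordinate
functions are $\zeta_1,\dots,\zeta_n$, and $A$ is the closure in
$C(\ol\Omega)$ of the functions holomorphic near $\ol\Omega$. The peak
points of $A$ are dense in $\partial A$, and they are the points whose
only representing measure is the point mass \cite[Chapter~II]{Gam}.

A \emph{module} of rank $m$, $1\le m\le\infty$, will always mean a
quasi-free Hilbert module over $A$ as in \cite{DM,DD}. Concretely, this
is a Hilbert space $\cl R$ of holomorphic $\ell^2_m$-valued functions on
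$\Omega$ in which $A\otimes\ell^2_m$ is dense, the evaluations $E_z$ are
locally uniformly bounded, and the multiplication operators satisfy
$\|M_f\|\le\|f\|$ for $f\in A$. The closure of $A$ in $L^2(\Omega)$ is an
example. The map $J\xi=1\otimes\xi$ is bounded by the closed graph
theorem, and $E_zJ=I$. Hence $E_zE_z^*\ge\|J\|^{-2}I$, and
$V_z=E_z^*(E_zE_z^*)^{-1/2}$ is an isometry with
$M_f^*V_z=\ol{f(z)}V_z$. The GBT of an operator $T$ on $\cl R$ is
\[
 \Gamma T(z)=V_z^*TV_z .
\]
Its limits will be taken in norm. We write $\mf T(\cl R)$ for the
C*-algebra generated by the $M_f$, $\mf C(\cl R)$ for its commutator
ideal, and $X_{\cl R}$ for its space of characters. There is at most one
character with $M_f\mapsto f(\alpha)$ for a given $\alpha\in\ol\Omega$.
When it exists we call it $\chi_\alpha$ and write $\alpha\in X_{\cl R}$.

Since $\Omega$ need not be pseudoconvex, we must keep track of hulls. A
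\emph{hull} is a set
\[
 \hL=\{z\in\ol\Omega : |f(z)|\le\max_L|f| \text{ for all } f\in A\},
\]
where $L\subset\Omega$ is compact and has interior. Let $\tO$ be the
union of all hulls. Fix an exhaustion of $\Omega$ by such sets with
$L_j\subset\Int L_{j+1}$, so that each hull lies in some $\hL_j$. We say
that $\Omega$ is \emph{$A$-convex} if $\tO=\Omega$. A point
$\alpha\in\partial\Omega$ is \emph{removable} if a single hull contains
all the points of $\Omega$ near $\alpha$, and $N(\Omega)$ denotes the
set of removable points. The inner boundary of a spherical shell in
$\bb C^2$ is removable, while an $A$-convex domain has no removable
points.

\begin{lem}\label{hull}
For any module, $E_z$ is bounded for all $z\in\tO$, and $E_z$, $V_z$ and
$\Gamma T(z)$ are norm continuous on each hull. In particular,
$\Gamma T$ has a limit at each removable point.
\end{lem}

\begin{proof}
A subset of $A$ which is locally bounded on $\Omega$ is totally bounded
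in $C(L)$ by Montel's theorem, and hence in $C(\hL)$. So it is bounded
and equicontinuous on $\hL$. Apply this to the functions
$\langle F(\cdot),\xi\rangle$, where $F\in A\otimes\ell^2_m$,
$\|F\|_{\cl R}\le1$ and $\|\xi\|\le1$. This deals with $E_z$, and the
rest follows since $E_zE_z^*\ge\|J\|^{-2}I$ on $\hL$.
\end{proof}

Let $\cl S$ be the closure of the unit ball of $A$ in $\Hol(\Omega)$,
with the topology of locally uniform convergence. It is compact, convex,
balanced and closed under products. So it is the unit ball of a Banach
algebra $H\subseteq H^\infty(\Omega)$, whose norm we denote by
$\|\cdot\|_*$. We have $\|\phi\|_\infty\le\|\phi\|_*$, with equality on
$A$. In the terminology of \cite{DD}, $A$ is \emph{strongly bpwl-dense}
when $\cl S$ is the unit ball of $H^\infty(\Omega)$. The proof of
Lemma~\ref{hull} shows that the functions in $\cl S$ extend to $\tO$,
that they are equicontinuous on each hull, and that $\phi\mapsto\phi(z)$
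is continuous on $\cl S$ for $z\in\tO$.

If $f_k\to\phi$ with $f_k$ in the unit ball of $A$, and $x\in\cl R$, then
$f_kx$ is bounded and converges pointwise, hence weakly, to $\phi x$.
Thus on every module (cf.\ \cite[Lemma~5.1]{DD})
\begin{equation}\label{mult}
 \|M_\phi\|\le\|\phi\|_* \quad\text{and}\quad
 M_\phi^*V_z=\ol{\phi(z)}V_z \quad\text{for }\phi\in H,\ z\in\Omega .
\end{equation}

One operator will serve to test multiplicativity. Fix a dense sequence
$f_1,f_2,\dots$ in the unit ball of $A$, and put
$\Delta=\sum_i2^{-i}[M_{f_i}^*,M_{f_i}]$, an element of $\mf C(\cl R)$.
If $\cl R$ has rank one and $k_z=V_z1$, then
\begin{equation}\label{defect}
 D_{\cl R}(z):=\Gamma\Delta(z)=\sum_i2^{-i}\|(f_i-f_i(z))k_z\|^2 .
\end{equation}
A product of non-zero holomorphic functions on $\Omega$ is non-zero. So
$D_{\cl R}>0$ on $\tO$, and by Lemma~\ref{hull} it is bounded away from
zero on each hull.

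\section{Peaking Sequences}

We now weaken the notion of a peak point in two ways. The peak function
may depend on the point of $\Omega$ being tested, and it need only
belong to $H$.

\begin{defn}
A sequence $(z_k)$ in $\Omega$ converging to $\alpha\in\ol\Omega$ is
\emph{peaking} if there are $\phi_k\in\cl S$ such that
\[
 \phi_k(z_k)\to1 \quad\text{and}\quad
 \|(f-f(\alpha))\phi_k\|_*\to0 \quad\text{for all } f\in A .
\]
Let $Z(\Omega)$ be the set of limits of peaking sequences. Let
$P(\Omega)$ be the set of $\alpha\in\ol\Omega$ such that every sequence
in $\Omega$ converging to $\alpha$ is peaking.
\end{defn}

The second condition implies that $\phi_k\to0$ uniformly off each
neighborhood of $\alpha$, and is equivalent to this when
$\|\cdot\|_*=\|\cdot\|_\infty$ on $H$. If $\phi\in A$ peaks at $\alpha$,
we may take $\phi_k=\phi^{N_k}$ with $N_k\to\infty$ slowly. So
$P(\Omega)$ contains the peak points.

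For a numerical version of the definition, let $z\in\tO$ and $f\in A$,
and set
\[
 p_f(z)=\inf_{\phi\in\cl S}\big\{1-\re\phi(z)+\|(f-f(z))\phi\|_*\big\},
 \qquad p(z)=\max_i 2^{-i}p_{f_i}(z)^3 .
\]
Note that $0\le p_f\le1$.

\begin{lem}\label{index}
The function $p$ is continuous on each hull, and a convergent sequence
$(z_k)$ in $\Omega$ is peaking if and only if $p(z_k)\to0$. Hence
$P(\Omega)$ is a $G_\delta$, and $Z(\Omega)$ is a closed set containing
$\partial A$.
\end{lem}

\begin{proof}
Continuity follows from
\[
 |p_f(z)-p_f(w)|\le\sup_{\phi\in\cl S}|\phi(z)-\phi(w)|+|f(z)-f(w)| .
\]
Clearly $p\to0$ along a peaking sequence. Conversely, if $p(z_k)\to0$,
choose $\phi_{ik}\in\cl S$ with $\phi_{ik}(z_k)\ge0$ so that, for each
$i$,
\[
 \ep_{ik}=1-\phi_{ik}(z_k)+\|(f_i-f_i(z_k))\phi_{ik}\|_*\to0
 \quad\text{as } k\to\infty .
\]
Let $r_k\to\infty$ so slowly that $\sum_{i\le r_k}\ep_{ik}\to0$. Then
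$\phi_k=\prod_{i\le r_k}\phi_{ik}$ satisfies the definition for each
$f_i$, and so for all $f\in A$. Thus $Z(\Omega)$ and $P(\Omega)$ are the
sets where $\liminf p=0$ and $\limsup p=0$, respectively, and the last
assertion follows.
\end{proof}

\begin{pro}\label{upper}
Suppose that $z_k\to\alpha$ is peaking, and let $\cl R$ be any module.
Then $\alpha\in X_{\cl R}$, and for every $T\in\mf T(\cl R)$,
\[
 \|TV_{z_k}-\chi_\alpha(T)V_{z_k}\|\to0 .
\]
\end{pro}

\begin{proof}
If $x$ is a unit vector in the range of $V_z$ and $\phi\in\cl S$, then
\eqref{mult} gives $\|x-M_\phi x\|^2\le2-2\re\phi(z)$. Therefore, with
$g=f-f(\alpha)$,
\[
 \|M_gV_{z_k}\|\le\|g\phi_k\|_*+\|g\|\,(2-2\re\phi_k(z_k))^{1/2}\to0 .
\]
Also $\|M_g^*V_{z_k}\|=|g(z_k)|\to0$. The operators $T$ for which
$\|TV_{z_k}-\chi(T)V_{z_k}\|\to0$ for some scalar $\chi(T)$ form a closed
algebra, on which $\chi$ is multiplicative. We have shown that this
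algebra contains each $M_f$ and $M_f^*$.
\end{proof}

In particular, $D_{\cl R}\to0$ along a peaking sequence, which must
therefore eventually leave each hull. Hence
$Z(\Omega)\subseteq\partial\Omega\setminus N(\Omega)$. The next result is
a converse, with a module that for now depends on the point.

\begin{pro}\label{lower}
Let $z\in\tO$. There is a module $\cl R$ of rank one with
$D_{\cl R}(z)>p(z)/5$. There are also modules of rank one for which
$D_{\cl R}(z)$ is arbitrarily small.
\end{pro}

\begin{proof}
If $p(z)=0$, any module of rank one satisfies the first assertion. By
\eqref{defect}, it is otherwise enough to show the following: if
$0<t<p_f(z)$ and $g=f-f(z)$, then $\|gk_z\|\ge t^{3/2}/2$ in some module
of rank one.

Let $\cl L$ be the convex set of continuous linear functionals on
$\Hol(\Omega)$ which are bounded by $1$ on $\cl S$. By the bipolar
theorem, $\|\psi\|_*=\sup_{\ell\in\cl L}\re\ell(\psi)$ for $\psi\in H$.
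The expression $1-\re\phi(z)+\re\ell(g\phi)$ is affine and continuous in
each of $\phi$ and $\ell$, and $\cl S$ is compact. By the minimax
theorem, there is one $\ell\in\cl L$ for which it is at least $t$ for all
$\phi\in\cl S$. So the functional $x\mapsto x(z)-\ell(gx)$ has norm at
most $1-t$ on $A$. Represent $\ell$ and this functional on $A$ by
measures $\nu$ and $\nu'$ on $\ol\Omega$ with $\|\nu\|\le1$ and
$\|\nu'\|\le1-t$. Put
\[
 \mu=t|\nu|+|\nu'|+\eta\lambda ,
\]
where $\lambda$ is normalized volume on $\Omega$ and $\eta>0$.
Restriction to $\Omega$ extends to a continuous map from the closure of
$A$ in $L^2(\mu)$ into $\Hol(\Omega)$. Its range $\cl R$, with the
quotient norm, is a module of rank one. The Cauchy--Schwarz inequality
in $L^2(\mu)$ gives, on passing to the quotient,
\[
 |\ell(x)|\le t^{-1/2}\|x\| \quad\text{and}\quad
 |x(z)-\ell(gx)|\le(1-t)^{1/2}\|x\| \quad\text{for } x\in\cl R .
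\]
Since $\|1\|^2\le1+\eta$, it follows that
\[
 (1+\eta)^{-1/2}\le\|E_z\|=k_z(z)\le(1-t)^{1/2}+t^{-1/2}\|gk_z\| .
\]
As $1-(1-t)^{1/2}>t/2$, a small $\eta$ gives the required bound.

For the second assertion, take any module of rank one, and let $e$ be
the element of least norm with $e(z)=1$. Renorm the module by
$(\|x\|^2+s|x(z)|^2)^{1/2}$ with $s>0$. The new normalized kernel at $z$
is $(\|e\|^2+s)^{-1/2}e$, so the new value of $D_{\cl R}(z)$ is at most
$4\|e\|^2/s$.
\end{proof}

\section{Patching Modules}

All modules in this section have rank one. To compare them, let $\mf U$
be the universal C*-algebra generated by a contractive unital
representation of $A$. It is separable and acts on every module, and we
regard $\Delta$ as an element of it. Let $\mf S$ be its state space. We
measure distances between functionals on $\mf U$ by the norm
$\sum_i2^{-i}|\Lambda(T_i)|$, where $(T_i)$ is dense in the unit ball of
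$\mf U$. On bounded sets this gives the weak-$*$ topology. For $z\in\tO$,
let $K_z=E_z^*1$ and
\[
 \Lambda_{\cl R}(z)(T)=\langle TK_z,K_z\rangle,\qquad
 \omega_{\cl R}(z)=\Lambda_{\cl R}(z)/\|K_z\|^2 .
\]
These are continuous on each hull, and
$\omega_{\cl R}(z)(T)=\Gamma T(z)$.

Let $\cl R_1,\cl R_2,\dots$ be finitely or infinitely many further
modules, with kernels $K^l_z$. Let $h_l\in A$, and suppose that
$s(z)=\sum_l|h_l(z)|^2\|K^l_z\|^2$ converges uniformly on each hull. We
write $\cl R+\sum h_l\cl R_l$ for the space of functions
$x+\sum h_lx_l$, with the quotient norm from
$\cl R\oplus\bigoplus\cl R_l$. Its kernel is the sum of the kernels
$K$ and $h_lK^l\ol{h_l}$ \cite{Ar}. It contains $A$, and $A$ is dense
because finitely supported sequences from $A$ are dense in the direct
sum. So it is a module, which we call a \emph{perturbation of $\cl R$ of
size $s$}. The adjoint of the quotient map identifies it with the
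co-invariant subspace of the direct sum spanned by the vectors
\begin{equation}\label{vector}
 v(z)=K_z\oplus\bigoplus_l\ol{h_l(z)}K^l_z .
\end{equation}
The kernel at $z\in\tO$ becomes $v(z)$, and the module action becomes the
compression to this subspace.

\begin{lem}\label{strong}
Let $\pi$ be a contractive unital representation of $A$ with a reducing
subspace $\cl H_0$. Let $\pi_j$ be its compressions to co-invariant
subspaces $\cl M_j$ whose projections $P_j$ satisfy $P_jx\to x$ for
$x\in\cl H_0$. If $x_j\in\cl M_j$ and $x_j\to x\in\cl H_0$, then
$\pi_j(T)x_j\to\pi(T)x$ for every $T\in\mf U$.
\end{lem}

\begin{proof}
The elements $T$ for which this holds, for all such sequences, form a
closed subalgebra of $\mf U$ containing $A$ and $A^*$.
\end{proof}

\begin{lem}\label{stable}
Given $\cl R$, a hull $\hL$ and $\ep>0$, there is $\eta>0$ such that
$\omega_{\cl R'}$ is within $\ep$ of $\omega_{\cl R}$ on $\hL$ whenever
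$\cl R'$ is a perturbation of $\cl R$ of size at most $\eta$ on $\hL$.
\end{lem}

\begin{proof}
Consider a sequence of perturbations $\cl R'_j$ whose sizes tend to zero
uniformly on $\hL$, and points $z_j\to z$ in $\hL$. Realize the
$\cl R'_j$ in one direct sum, in which they share the summand
$\cl H_0=\cl R$. Their vectors \eqref{vector} satisfy $v_j(w)\to K_w$ for
$w\in L$, and these $K_w$ span $\cl R$. So Lemma~\ref{strong} applies. As
$v_j(z_j)\to K_z$, we obtain
$\omega_{\cl R'_j}(z_j)\to\omega_{\cl R}(z)$. The result follows by
compactness.
\end{proof}

The GBT of a sum of kernels is not in general an average of the GBTs of
the summands. The key observation is that it nearly becomes one after a
small change in the coefficients.

\begin{lem}\label{mix}
Let $\cl R,\cl R_1,\dots,\cl R_r$ be modules, let $h_1,\dots,h_r\in A$,
let $\hL$ be a hull, and let $\ep>0$. There are polynomials $u_l$ with
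$|u_l-1|<\ep$ on $\hL$ such that, for $\cl R'=\cl R+\sum h_lu_l\cl R_l$,
the function $\Lambda_{\cl R'}$ is within $\ep$ of
$\Lambda_{\cl R}+\sum|h_l|^2\Lambda_{\cl R_l}$ on $\hL$.
\end{lem}

\begin{proof}
By induction we may take $r=1$ and $h=h_1\ne0$. Choose
$c\in\zeta_1(\Omega)$ with $|c|>\max_L|\zeta_1|$. For $t>0$, let
\[
 u=\exp\Big(\frac t{\zeta_1-c}\Big),\qquad
 v(z)=K_z\oplus\ol{h(z)u(z)}K^1_z \quad\text{for } z\in\hL .
\]
We claim that the vectors $v(z)$, $z\in L$, span all of
$\cl R\oplus\cl R_1$. If $x\oplus y$ is orthogonal to them, then
$x+huy=0$ on $L$, and so on the connected set
$\Omega\setminus\{\zeta_1=c\}$. But $u$ has an essential singularity
along $\{\zeta_1=c\}$, so it is not meromorphic on $\Omega$. Hence $y=0$
and $x=0$.

The Taylor polynomials $q_j$ of $u$ in $\zeta_1$ converge to $u$
uniformly on $\hL$. So the vectors \eqref{vector} for
$\cl R'_j=\cl R+hq_j\cl R_1$ converge to $v$ uniformly on $\hL$, and by
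the claim the projections onto $\cl R'_j$ converge strongly to the
identity. Lemma~\ref{strong} shows that if $z_j\to z$ in $\hL$, then
\[
 \Lambda_{\cl R'_j}(z_j)\to
 \Lambda_{\cl R}(z)+|h(z)u(z)|^2\Lambda_{\cl R_1}(z) .
\]
Thus the convergence is uniform on $\hL$. It remains to take $t$ small
and then $j$ large.
\end{proof}

\begin{thm}\label{patch}
For $z\in\tO$, let $\cl U(z)$ be a convex subset of $\mf S$. Suppose that
\begin{enumerate}
\item for each hull $\hL$, the set
 $\{(z,\omega): z\in\hL,\ \omega\in\cl U(z)\}$ is open in
 $\hL\times\mf S$, and
\item each $\cl U(z)$ contains a convex combination of states
 $\omega_{\cl R}(z)$ coming from modules of rank one.
\end{enumerate}
Then there is a single module $\cl R$ of rank one with
$\omega_{\cl R}(z)\in\cl U(z)$ for all $z\in\tO$.
\end{thm}

\begin{proof}
Call a state-valued function $\tau$ \emph{good} at $z$ if
$\tau(z)\in\cl U(z)$, and call $\cl R$ good where $\omega_{\cl R}$ is.
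By (1), if $\tau$ is continuous and good on a compact subset of a hull,
then every function uniformly close to $\tau$ is good there. By (2) and
Lemma~\ref{mix} with constant $h_l$, at each point of $\tO$ some module
is good.

First fix a hull $\hL$. We construct a finite sum
$\Theta=\sum|e_l|^2\Lambda_{\cl R_l}$, with $e_l\in A$ nowhere zero,
whose normalization $\tau$ is good on $\hL$. By compactness, there is
$r>0$ such that for each $a\in\hL$ some module is good on
$\hL\cap\ol B(a,2r)$. Cover $\hL$ by finitely many balls $B(a_l,r)$ with
$a_l\in\hL$, choose corresponding modules $\cl R_l$, and set
\[
 e_l(z)=\exp\big(t\langle z,a_l\rangle-t|a_l|^2/2\big),
 \quad\text{so that}\quad
 |e_l(z)|^2=e^{t|z|^2}e^{-t|z-a_l|^2}.
\]
The pairs $(z,\omega)$ with $\omega$ in the convex hull of
$\{\omega_{\cl R_l}(z):|z-a_l|\le2r\}$ form a compact subset of the open
set in (1). The remaining indices carry a fraction $O(e^{-3tr^2})$ of the
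mass of $\Theta(z)$, uniformly on $\hL$. So $\tau$ is good for large $t$.

Next suppose that $\cl R$ is good on $\hL_j$. We find a perturbation with
finitely many terms which is good on $\hL_{j+1}$ and has arbitrarily
small size on $\hL_j$. Take $\Theta$ and $\tau$ for the hull $\hL_{j+1}$.
The set $C$ of points of $\hL_{j+1}$ where $\cl R$ is not good is compact
and disjoint from $\hL_j$. So there are finitely many $g_i\in A$ with
$\max_i|g_i|<1$ on $\hL_j$ and $\max_i|g_i|>1$ on $C$. Consider the
normalization of
\[
 \Lambda_{\cl R}+\sum_i|g_i|^{2N}\,\Theta .
\]
At each point it is a convex combination of $\omega_{\cl R}$ and $\tau$,
so it is good on $\hL_{j+1}\setminus C$. As $N\to\infty$, it tends to
$\tau$ uniformly on $C$, while the added term tends to zero uniformly on
$\hL_j$. Fix $N$ large, and apply Lemma~\ref{mix} on $\hL_{j+1}$ to the
coefficients $g_i^Ne_l$. This gives the desired perturbation. Starting
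from any module, with $g_1=2$, the same argument gives a module
$\cl R^{(1)}$ which is good on $\hL_1$.

Now proceed by induction. Given $\cl R^{(j)}$ good on $\hL_j$,
Lemma~\ref{stable} provides $\eta_j>0$ such that all its perturbations of
size at most $\eta_j$ on $\hL_j$ are good there. Let $\cl R^{(j+1)}$ be a
finite perturbation of $\cl R^{(j)}$ which is good on $\hL_{j+1}$ and has
size at most $2^{-j}\min_{i\le j}\eta_i$ on $\hL_j$. All the added terms
together define a perturbation $\cl R$ of $\cl R^{(1)}$. For each $j$, it
is a perturbation of $\cl R^{(j)}$ of size at most $\eta_j$ on $\hL_j$.
So it is good everywhere.
\end{proof}

\begin{cor}\label{sandwich}
Let $a$ and $b$ be functions on $\tO$ with $0\le a\le p/5$ and
$a<b\le\infty$. Suppose that $a$ is upper semicontinuous and $b$ is lower
semicontinuous on each hull. Then some module of rank one satisfies
$a<D_{\cl R}<b$ on $\tO$.
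\end{cor}

\begin{proof}
Take $\cl U(z)=\{\omega: a(z)<\omega(\Delta)<b(z)\}$. Condition (2) holds
by the two assertions of Proposition~\ref{lower}.
\end{proof}

\section{The Symbol Map}

We can now prove the main result. Restricting the homomorphism in (1) to
$\partial A$ gives the theorem of Davidson and Douglas.

\begin{thm}\label{main}
Let $\Omega$ be any bounded domain in $\bb C^n$.
\begin{enumerate}
\item For every module $\cl R$, of finite or infinite rank, there is a
 $*$-homomorphism $\ol\Gamma$ of $\mf T(\cl R)$ onto $C(Z(\Omega))$ such
 that
 \[
  \Gamma T(z_k)\to\ol\Gamma T(\alpha)\,I \quad\text{for } T\in\mf T(\cl R)
 \]
 along every peaking sequence $z_k\to\alpha$. Its kernel contains
 $\mf C(\cl R)$, and each such $\Gamma T$ extends continuously to
 $\Omega\cup P(\Omega)$.
\item There is a module $\cl R_0$ of rank one whose GBT converges to a
 character of $\mf T(\cl R_0)$ along a sequence in $\Omega$ only if that
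 sequence is peaking.
\end{enumerate}
Thus $Z(\Omega)$ is exactly the set of points at which the GBT of every
module has a character as a cluster value, and $P(\Omega)$ is exactly the
set of points at which the GBT of every module converges to a character.
\end{thm}

\begin{proof}
By Proposition~\ref{upper}, we may define
$\ol\Gamma T(\alpha)=\chi_\alpha(T)$ for $\alpha\in Z(\Omega)$, and the
stated limit holds. This function of $\alpha$ is continuous when
$T=M_f$, and hence for all $T$. The map is onto by the
Stone--Weierstrass theorem, and the rest of (1) is immediate.

For (2), apply Corollary~\ref{sandwich} with $a=p/5$ and $b=\infty$. If
the GBT of the resulting module converges to a character along $(z_k)$,
then $(z_k)$ converges, as one sees from the coordinate functions. Also
$p(z_k)\le5\,\Gamma\Delta(z_k)\to0$. So $(z_k)$ is peaking by
Lemma~\ref{index}.
\end{proof}

A limit of the GBT need not be a character. Following \cite{DD}, let the
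\emph{Berezin spectrum} $\sigma_B(\cl R)$ be the set of points of
$\partial\Omega$ at which $\Gamma T$ has a limit for every
$T\in\mf T(\cl R)$.

\begin{thm}\label{spectrum}
For every module, $\sigma_B(\cl R)$ is a $G_\delta$ containing
$P(\Omega)\cup N(\Omega)$, and there is a module of rank one with
\[
 \sigma_B(\cl R)=P(\Omega)\cup N(\Omega).
\]
If $\Omega$ is $A$-convex, then every $G_\delta$ set $E$ with
$P(\Omega)\subseteq E\subseteq\partial\Omega$ is the Berezin spectrum of
a module of rank one, whose GBT converges to a character at each point
of $E$.
\end{thm}

\begin{proof}
The set of points at which a function has a limit is a $G_\delta$, and
$\mf T(\cl R)$ is separable. So the first assertion follows from
Theorem~\ref{main} and Lemma~\ref{hull}.

We construct the two modules together, taking $E=P(\Omega)$ for the
first. Write $\partial\Omega\setminus E$ as an increasing union of closed
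sets $C_m$. For $m\le j$, choose a finite $1/j$-dense subset $F_{jm}$ of
\[
 O_{jm}=\{z\in\Omega\setminus\hL_j : p(z)>5/m,\ \dist(z,C_m)<1/j\}.
\]
Choose a finite $1/j$-dense subset $G_j$ of the open set
$\Omega\setminus\hL_j$ which misses all the sets $F_{im}$. Each hull meets
only finitely many of these finite sets. Let $a(z)$ be the largest $1/m$
such that $z$ lies in some $F_{jm}$, or $0$ if there is none. Let
$b_0(z)$ be the smallest $1/j$ such that $z\in G_j$, or $\infty$ if there
is none. For the first module let $b=b_0$. For the second, where
$\tO=\Omega$, let $\delta$ be the distance to $\partial\Omega$, and take
$b=\min(b_0,b_1)$ with
\[
 b_1(z)=\delta(z)+\sup\{a(w): w\in\Omega,\ |z-w|<\delta(w)/2\}.
\]
Then $b_1$ is lower semicontinuous and $b_1>a$. In both cases
Corollary~\ref{sandwich} gives a module with $a<D_{\cl R}<b$.

Let $\alpha\in\partial\Omega\setminus(E\cup N(\Omega))$. Since $\alpha$
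is not removable, each $G_j$ has a point within $2/j$ of $\alpha$. So
$\liminf D_{\cl R}=0$ at $\alpha$. Since $\alpha\notin P(\Omega)$, there
are an $m$ with $\alpha\in C_m$ and a sequence $z_k\to\alpha$ with
$p(z_k)>5/m$. If infinitely many $z_k$ lie in one hull, then $D_{\cl R}$
is bounded away from zero on them. Otherwise $\alpha\in\ol{O_{jm}}$ for
all $j\ge m$, and $F_{jm}$ has a point within $2/j$ of $\alpha$, where
$D_{\cl R}>1/m$. Either way $\limsup D_{\cl R}>0$ at $\alpha$. So
$\Gamma\Delta$ has no limit there. This completes the proof for the first
module.

For the second, let $\alpha\in E$. The set where $a\ge1/m$ accumulates
only on $C_m$, which does not contain $\alpha$. So $a(w)\to0$ as
$w\to\alpha$. Since $|z-w|<\delta(w)/2$ implies $|z-w|<\delta(z)$, it
follows that $b_1(z)\to0$ as $z\to\alpha$. By \eqref{defect},
$\|(f-f(\alpha))k_z\|\to0$ for all $f\in A$. As in the proof of
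Proposition~\ref{upper}, the GBT then converges to $\chi_\alpha$.
\end{proof}

No point of $\partial A$ is removable, since
$\partial A\subseteq Z(\Omega)$. So we obtain the answer to the question
in \cite[Remark~3.5]{DD}.

\begin{cor}\label{answer}
The GBT on $\mf T(\cl R)$ extends continuously to
$\Omega\cup\partial A$ for every module $\cl R$ if and only if
$\partial A\subseteq P(\Omega)$.
\end{cor}

\section{Examples}

We first identify $P(\Omega)$ for two large classes of domains. For both,
Corollary~\ref{answer} says that the sufficient condition of
\cite[Corollary~3.4]{DD}, that every point of $\partial A$ be a peak
point, is also necessary.

\begin{pro}\label{star}
Suppose that $t\ol\Omega\subset\Omega$ for $0<t<1$. Then $A$ is strongly
bpwl-dense, $P(\Omega)$ is the set of peak points, and
$Z(\Omega)=\partial A$.
\end{pro}

\begin{proof}
If $\phi\in H^\infty(\Omega)$, then $\phi(t\,\cdot)\in A$, which gives the
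density. Let $\alpha\in P(\Omega)$ and $t_k\uparrow1$, and take functions
$\phi_k$ for the peaking sequence $t_k\alpha$. The functions
$\phi_k(t_k\,\cdot)$ lie in the unit ball of $A$. They tend to $1$ at
$\alpha$ and to $0$ elsewhere on $\ol\Omega$. So the point mass is the
only representing measure for $\alpha$, and $\alpha$ is a peak point.

If $\alpha\in Z(\Omega)$ and $r>0$, some $\phi\in\cl S$ has
$\|\phi\|_\infty>1/2$ and $|\phi|<1/2$ off $B(\alpha,r)$. For $t$ near
$1$, the function $\phi(t\,\cdot)$ attains its maximum modulus only in
$B(\alpha,2r)$. So $\alpha\in\partial A$.
\end{proof}

\begin{eg}
A convex domain is $A$-convex, and Proposition~\ref{star} applies to it
after a translation. So its Berezin spectra are precisely the $G_\delta$
subsets of the boundary which contain the peak points. On the bidisk,
the transform of the Bergman module is continuous on the whole closure
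\cite[Theorem~2]{CS}. Yet there is a module of rank one for which
$\Gamma\Delta$ has a limit at no boundary point off $\bb T^2$.
\end{eg}

\begin{pro}
If $\Omega\subset\bb C$ and $\partial\Omega$ has zero area, then
$P(\Omega)$ is the set of peak points.
\end{pro}

\begin{proof}
Here $A=R(\ol\Omega)$. Write $\delta_z$ for evaluation at $z$. If
$\alpha\in\partial\Omega$ is not a peak point, then by Browder's theorem
\cite{Br} the set
$\{z\in\ol\Omega:\|\delta_z-\delta_\alpha\|_{A^*}<1/4\}$ has full area
density at $\alpha$. So it contains a sequence $z_k\to\alpha$ from
$\Omega$. Then $|\phi(z_k)-\phi(z_1)|\le1/2$ for all $\phi\in\cl S$. The
sequence cannot be peaking, since that would require $\phi_k(z_k)\to1$
and $\phi_k(z_1)\to0$.
\end{proof}

\begin{eg}
Remove from the unit disk the origin and the closed disks
$\ol B(2^{-k},8^{-k})$, $k\ge2$. The origin is a limit of peak points, so
it lies in $\partial A$. It is not a peak point, because the Cauchy
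integral over the boundary circles represents it by a finite complex
measure without atoms. So the question of \cite{DD} has a negative answer
already in one variable.
\end{eg}

In general, peak points and the \v Silov boundary do not give the whole
answer. For the following domain, Theorem~\ref{main} is strictly stronger
than \cite[Theorem~3.3]{DD} for every module. Let $\bb B$ be the unit
ball of $\bb C^2$.

\begin{thm}\label{exotic}
There is a domain $\Omega\subsetneq\bb B$ for which $A$ is strongly
bpwl-dense, $\partial A\subseteq\partial\bb B$, and
$P(\Omega)=Z(\Omega)=\partial\Omega$. In particular,
$\partial A\ne\partial\Omega$, although the GBT of every module is
continuous on $\ol\Omega$ and defines a $*$-homomorphism onto
$C(\partial\Omega)$.
\end{thm}

\begin{proof}
We use the following case of Stolzenberg's theorem \cite{St}, combined
with the Oka--Weil theorem. Let $Y$ be polynomially convex, and let
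$\gamma$ be a smooth arc meeting $Y$ only at one endpoint. Then
$Y\cup\gamma$ is polynomially convex, and every continuous function on
it which agrees with a polynomial on $Y$ is a uniform limit of
polynomials.

Call $Y$ \emph{round} if it is a component of $\{|Q|\le1\}$ for a proper
injective polynomial map $Q:\bb C^2\to\bb C^r$. Such a set is
polynomially convex, and $(1+\langle Q,Q(w)\rangle)/2$ peaks on $Y$ at any
given $w\in\partial Y$. Every connected polynomially convex set has
arbitrarily small round neighborhoods: take
$Q=(\ep\zeta_1,\ep\zeta_2,q_1^N,\dots,q_s^N)$ with $\ep$ small, suitable
polynomials $q_i$ of modulus less than $1$ on the set, and $N$ large. By a
\emph{weight} we mean a function $\theta_{w,k}$ equal to $1$ on the open
ball $B(w,1/k)$ and to $1/k$ elsewhere. For continuous $\phi$, the set
$\{|\phi|<\theta_{w,k}\}$ is open.

At the start of stage $k\ge1$ we have a polynomial $h_{k-1}$, a component
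$W_{k-1}$ of $\bb B\cap\{|h_{k-1}|<1\}$, and a round set
$Y_k\subset W_{k-1}$ containing $Y_{k-1}$ in its interior. We also have a
finite list of polynomials $\phi$, each with a weight $\theta$ such that
$|\phi|<\theta$ on $Y_k$. We begin with $h_0=2\zeta_1$, $Y_0=\{0\}$,
$Y_1=\frac14\ol{\bb B}$ and an empty list.

By Montel's theorem, there are polynomials $q_1,\dots,q_r$ of modulus
less than $1$ on $Y_k$ such that every such polynomial is within $1/k$ of
one of them on $Y_{k-1}$. Put $q_0'=h_{k-1}$ and
\[
 q_i'=q_i+(q_{i-1}'/b_i)^{N_i},\quad\text{where}\quad
 \max_{Y_k}|q_{i-1}'|<b_i<1 .
\]
Here $N_i$ is so large that $|q_i'|<1$ and $|q_i'-q_i|<1/k$ on $Y_k$, and
$b_i^{N_i}(1+\sup_{\bb B}|q_i|)<1$. By the last condition, $|q_i'|<1$
implies $|q_{i-1}'|<1$ on $\bb B$. Let $h_k=q_r'$, and let $W_k$ be the
component of $\bb B\cap\{|h_k|<1\}$ containing $Y_k$. Then
$W_k\subseteq W_{k-1}$, and every $q_i'$ has modulus less than $1$ on
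$W_k$.

The sets $W_k$ and $\bb C^2\setminus Y_k$ are open and connected and
cover $\bb C^2$. So $W_k\setminus Y_k$ is connected, by the
Mayer--Vietoris sequence. Hence there is a smooth arc
$\gamma\subset W_k$, meeting $Y_k$ only at one endpoint, such that
$Y'=Y_k\cup\gamma$ is $1/k$-dense in $W_k$.

A polynomial with $|\phi|<\theta$ on $Y_k$ can be approximated on $Y_k$
by polynomials satisfying the same inequality on $Y'$: multiply it by a
cutoff function which falls quickly to zero along $\gamma$, and apply
Stolzenberg's theorem. Replace each polynomial on the list in this way,
changing it by less than $2^{-k}$ on $Y_k$. Next, for each
$w\in\partial Y_k\cup\gamma$ there is a polynomial $\phi_w$ with
\[
 |\phi_w|<\theta_{w,k} \text{ on } Y' \quad\text{and}\quad
 |\phi_w(w)|>1-1/k .
\]
For $w\in\partial Y_k$, apply the preceding step to a high power of a
peak polynomial, multiplied by a constant slightly less than $1$. For
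$w\in\gamma\setminus Y_k$, approximate a bump function on $\gamma$.
Finitely many of the sets $\{|\phi_w|>1-1/k\}$ cover
$\partial Y_k\cup\gamma$. Add the corresponding $\phi_w$ to the list.
Finally, choose a round neighborhood $Y_{k+1}\subset W_k$ of $Y'$ so
small that these sets cover $Y_{k+1}\setminus Y_k$ and all the
inequalities on the list hold on $Y_{k+1}$. This completes stage $k$.

Let $\Omega=\bigcup Y_k$. It is a domain which is contained, and
$1/k$-dense, in each $W_k$. Hence $\ol\Omega=\bigcap\ol{W_k}$, and
$\Omega\ne\bb B$ because $W_0\ne\bb B$. A function $f$ holomorphic near
$\ol\Omega$ is holomorphic near $\ol{W_k}$ for large $k$. For
$z\in\Omega$, the set $W_k\cap\{h_k=h_k(z)\}$ is a closed analytic subset
of $\bb B$ without isolated points. The maximum principle gives
$|f(z)|\le\max\{|f(w)|:w\in\ol{W_k}\cap\partial\bb B\}$. Letting
$k\to\infty$, we see that $\partial A\subseteq\partial\bb B$.

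Let $\phi$ be in the unit ball of $H^\infty(\Omega)$. By the Oka--Weil
theorem, it is within $2/k$ on $Y_k$ of a polynomial of modulus less than
$1$ there. So it is within $4/k$ on $Y_{k-1}$ of one of the $q_i'$ of
stage $k$, and these are bounded by $1$ on $\Omega$. Thus
$\phi\in\cl S$.

Lastly, let $z\in Y_{k+1}\setminus Y_k$ with $k\ge3$, and take a $\phi_w$
added at stage $k$ with $|\phi_w(z)|>1-1/k$. Its successive replacements
converge locally uniformly to a holomorphic function $\phi$ on $\Omega$
with $|\phi|\le\theta_{w,k}$ and $|\phi(z)|>1-1/k-2^{-k}>1/k$. Hence
$z\in B(w,1/k)$, and $|\phi|\le1/k$ off $B(z,2/k)$. Since
$\|\cdot\|_*=\|\cdot\|_\infty$, suitable unimodular multiples of these
functions show that every sequence converging to a boundary point is
peaking.
\end{proof}

\section{The Commutator Ideal}

Theorem~\ref{main} shows that $Z(\Omega)\subseteq X_{\cl R}$ and that the
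GBT can be relied on to produce no other characters. In this section we
look for a module which has no other characters at all. The hypothesis
below holds whenever $A$ is strongly bpwl-dense, and so for convex
domains and for the domain of Theorem~\ref{exotic}.

\begin{thm}\label{commutator}
Suppose that $\|\phi\|_*=\|\phi\|_\infty$ for all $\phi\in H$. Then there
is a finite positive measure $\mu$ on $\Omega$ such that the closure
$\cl R$ of $A$ in $L^2(\mu)$ is a module with $X_{\cl R}=Z(\Omega)$.
Consequently $\ker\ol\Gamma=\mf C(\cl R)$.
\end{thm}

\begin{proof}
Let $U_k=\{z\in\Omega:\dist(z,Z(\Omega))<1/k\}$. We first show that
\begin{equation}\label{dom}
 \sup_{U_k}|\phi|=\|\phi\|_* \quad\text{for }\phi\in H .
\end{equation}
By hypothesis, $H$ is a uniform algebra on the closure $Y$ of $\Omega$ in
its maximal ideal space. So $|\phi|$ attains its maximum at a generalized
peak point $\xi\in Y$ \cite[Chapter~II]{Gam}. Let
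$\alpha=(\zeta_i(\xi))\in\ol\Omega$. There are $\psi_j\in\cl S$ with
$\psi_j(\xi)=1$ and $|\psi_j|<1/j$ on $\Omega\setminus B(\alpha,1/j)$.
Choosing $z_j\in\Omega$ close enough to $\xi$, we get a peaking sequence
$z_j\to\alpha$ with $|\phi(z_j)|\to\|\phi\|_*$. This proves \eqref{dom}.

Let $H_*$ be the closed span in $A^*$ of the evaluations $\delta_z$,
$z\in\Omega$. Let $\Phi$ be a functional of norm one on $H_*$. The
function $\phi(z)=\Phi(\delta_z)$ lies in $\cl S$ by Goldstine's theorem.
Moreover $\|\phi\|_*=1$, since $|\Phi(\ell)|\le\|\ell\|\,\|\phi\|_*$ for
finite combinations $\ell$ of evaluations. By \eqref{dom} and the
Hahn--Banach theorem, the absolutely convex hull of
$\{\delta_z:z\in U_k\}$ is dense in the unit ball of $H_*$. Successive
approximation now shows that, for any $i$, each $\ell\in H_*$ can be
written as $\sum_{k\ge i}\nu_k$, where $\nu_k$ is a finitely supported
measure on $U_k$ and $\sum\|\nu_k\|\le2\|\ell\|$.

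Cover $\Omega$ by polydisks with centers $a_s$ and radii $r_s$,
$s\ge1$, whose doubles are relatively compact in $\Omega$. By the Cauchy
formula, the functionals
\[
 f\mapsto2^{-s}r_s^{|\beta|}\,\partial^\beta f(a_s)/\beta!,
 \qquad s\ge1,\ \beta\in\bb N^n,
\]
belong to $H_*$ and have norms at most $2^{-s-|\beta|}$. List them as
$\ell_1,\ell_2,\dots$, write $\ell_i=\sum_{k\ge i}\nu_{ik}$ as above, and
let $\mu=\sum_{i,k}|\nu_{ik}|$. This is a finite discrete measure with
only finitely many atoms outside each $U_k$. For compact
$L\subset\Omega$, Taylor's formula gives
\[
 \max_L|f|\le C_L\sum_i|\ell_i(f)|\le C_L\int|f|\,d\mu
 \quad\text{for } f\in A .
\]
Since $\mu$ is carried by $\Omega$, it follows that $\cl R$ is a module.

Let $\chi\in X_{\cl R}$, let $\alpha=(\chi(M_{\zeta_i}))$, and let
$f\in A$. The character $\chi$ annihilates the sum of the operators
$M_g^*M_g$ for $g=\zeta_1-\alpha_1,\dots,\zeta_n-\alpha_n$ and
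$g=f-\chi(M_f)$. So this sum is not invertible, and there are unit
vectors $x_j\in\cl R$ with
\[
 \int\big(|z-\alpha|^2+|f(z)-\chi(M_f)|^2\big)\,|x_j(z)|^2\,d\mu(z)\to0 .
\]
Hence $\alpha$ lies in the closed support of $\mu$, and
$\chi(M_f)=f(\alpha)$. If $\alpha\notin Z(\Omega)$, then $\alpha$ is an
isolated atom, and a subsequence of $(x_j)$ converges to a non-zero
function supported at $\alpha$. This would be a non-zero element of
$\cl R$ annihilated by $\zeta_1-\alpha_1$, which is impossible. So
$X_{\cl R}=Z(\Omega)$.
\end{proof}

\begin{rem}
We have not been able to decide whether some module has
$X_{\cl R}=Z(\Omega)$ when the hypothesis of Theorem~\ref{commutator}
fails. Theorems~\ref{main} and~\ref{spectrum} do not depend on this
question.
\end{rem}

\end{document}
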